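# A short proof that orbifold data give modular fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulevičius and Runkel proved that a simple orbifold datum $\mathbb A=(A,T,\alpha,\bar\alpha,\psi,\phi)$ in a modular fusion category $\mathcal C$ defines a modular fusion category $\mathcal C_{\mathbb A}$, and they computed its dimension. We give a short proof, valid in every characteristic. The main point is that the product which $T$ defines on $A$-modules automatically has a unit and duals. This makes $\mathcal C_{\mathbb A}$ a centraliser in an ordinary Drinfeld centre, where the theorem follows from one handle-slide identity and a dimension count.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of any characteristic. Categories and functors are linear. A *modular fusion category* is a braided spherical fusion category whose matrix $S(V,W)=\operatorname{tr}(c_{W,V}c_{V,W})$, indexed by simple objects, is invertible.

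**Theorem** ([MR, Thm. 3.17]). *Let $\mathbb A$ be a simple orbifold datum in a modular fusion category $\mathcal C$. Then $\mathcal C_{\mathbb A}$, with the tensor product, duals and braiding defined in* [MR]*, is a modular fusion category. Moreover $\operatorname{tr}\psi^4\ne0$ and*
$$\operatorname{Dim}\mathcal C_{\mathbb A}=\frac{\operatorname{Dim}\mathcal C}{\phi^4\,(\operatorname{tr}\psi^4)^2}.$$

**Previous work.** The only proof I know is the original one. It verifies the braiding and sphericality by string-diagram calculations with $T$, $\alpha$ and $\psi$. It obtains semisimplicity from two auxiliary categories, four induction functors and a monadicity theorem. Modularity takes a further long diagram calculation.

Remark 1.3 of [MR], crediting Penneys and Reutter, predicts that $\mathcal C_{\mathbb A}$ is the centraliser of $\mathcal C$ in a Drinfeld centre. Building on the Theorem, Mulevičius [Mul] proved this for the centres of the auxiliary categories. It is also well known that $T$ defines an associative product on $A$-modules [CRS, CM, HPRW]. The axioms provide no unit for this product, although [Mul] shows that a datum can be replaced by a unital one with an equivalent $\mathcal C_{\mathbb A}$.

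**What is new.** Proposition 1 shows that no replacement is needed: the $A$-modules of every orbifold datum already form a pivotal multifusion category. As far as I know this is new. Related constructions of units from adjoints appear in [St].

We can therefore prove the centraliser description first (Proposition 2) and deduce the Theorem from it. The monoidal, pivotal and braiding axioms are inherited from the centre, and none of the diagram calculations of [MR] is needed.

Section 5 adapts classical arguments on centres and centralisers [Mü1, Mü2, Br, DS, BV, KB]. We give them in full, so no modularity theorem is quoted.

**What is assumed.** From [MR] we take only definitions. We use the elementary calculus of Frobenius algebras, mates and pivotal categories [FRS, Ke, EGNO, TV], and the standard fact that $\operatorname{Dim}\mathcal C\neq0$ [Tu, II.3.2].

## 2. The definitions in terms of functors

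### 2.1 Modules and their trace

Let $A$ be a $\Delta$-separable symmetric Frobenius algebra in $\mathcal C$, let $\psi$ be a bimodule automorphism of $A$, and let $\mathcal M$ be the category of left $A$-modules. The letters $x,y,z$ run over simple modules and $u$ over simple objects of $\mathcal C$, up to isomorphism.

Placing a morphism between the coaction and the action projects $\mathcal C(X,Y)$ onto $\mathcal M(X,Y)$. This projection commutes with composition by module maps and preserves $\operatorname{tr}$. Hence $\mathcal M$ is semisimple and $\dim x\ne0$. Every module is a summand of a free module $A\otimes U$, so there are finitely many $x$.

The map $\psi$ induces a natural automorphism $\psi_X$ of $X=A\otimes_AX$. Put
$$t(f)=\operatorname{tr}(\psi_X^2f)\quad\text{for }f\in\operatorname{End}_{\mathcal M}(X),\qquad d_X=t(1_X).$$
Then $t$ is cyclic and $d_x\neq0$, so the pairing $(f,g)\mapsto t(fg)$ is nondegenerate.

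Frobenius reciprocity gives $\sum_x\dim(x)[x]=\sum_u\dim(u)[A\otimes u]$. Let $f$ be an endomorphism of a right module, and apply the additive function $X\mapsto\operatorname{tr}(f\otimes_A\psi_X^2)$. We get
$$\sum_xd_x\operatorname{tr}(f\otimes_A1_x)=\operatorname{Dim}\mathcal C\cdot\operatorname{tr}(f\otimes_A\psi^2).\tag{1}$$
For $f=\psi^2$ this reads
$$\sum_xd_x^2=\operatorname{Dim}\mathcal C\cdot\operatorname{tr}\psi^4.\tag{2}$$

When one functor is substituted into another, $\psi_{\rm in}$ denotes $\psi$ applied to the value of the inner functor. On $FGX$, for example, it is $F(\psi_{GX})$. For a natural transformation $f$ with such a target, put $\widehat f=\psi_{\rm in}^2f$.

### 2.2 Adjoints

Let $F$ be an endofunctor of $\mathcal M$ and $F^\dagger$ its right adjoint. Transposing the bijection $\mathcal M(FX,Y)\cong\mathcal M(X,F^\dagger Y)$ with respect to $t$ makes $F^\dagger$ a left adjoint too. Call this pair of adjunctions the *$t$-duality* of $F$ (cf. [Sch]). For $f:FX\to FX'$ put
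$$\operatorname{ptr}_F(f)=\big[X\to F^\dagger FX\xrightarrow{F^\dagger f}F^\dagger FX'\to X'\big].$$
The $t$-duality is characterised by
$$t(\operatorname{ptr}_Ff)=t(f)\qquad\text{for all }f\in\operatorname{End}(FX).\tag{3}$$
Transposition is functorial. Hence $t$-dualities compose, and the left and right mates of a natural transformation agree. So $\operatorname{End}(\mathcal M)$ is pivotal.

If $F=M\otimes_A-$ for a bimodule $M$, then $F^\dagger=M^*\otimes_A-$. The ordinary bimodule dualities satisfy (3) with $\operatorname{tr}$ in place of $t$. The $t$-duality is thus obtained by multiplying both units by $\psi_{\rm in}^2$ and both counits by $\psi^{-2}$.

### 2.3 Orbifold data

An $A$-$A^{\otimes n}$-bimodule $P$ gives a functor $P\otimes_{A^{\otimes n}}(X_1\otimes\dots\otimes X_n)$ of $n$ modules. It is *$\mathcal C$-linear* in each variable, meaning that it commutes coherently with $-\otimes U$. Here $U$ is moved next to $X_i$ by $c_{X_{i+1}\otimes\dots\otimes X_n,U}$. The partial tensor product $\otimes_i$ becomes substitution in the $i$-th variable.

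We use the Eilenberg–Watts correspondence (cf. [EGNO, §7.11]). By evaluation at $X_i=A$, natural transformations that are $\mathcal C$-linear in each variable are the same as bimodule maps. Every $\mathcal C$-linear endofunctor $F$ comes from the bimodule $F(A)$.

Besides $A$ and $\psi$, an orbifold datum consists of an $A$-$(A\otimes A)$-bimodule $T$, bimodule maps $\alpha:T\otimes_2T\rightleftarrows T\otimes_1T:\bar\alpha$, and a scalar $\phi\in\Bbbk^\times$. Write
$$XY=T\otimes_{A\otimes A}(X\otimes Y)=L_X(Y)=R_Y(X),$$
and write $f*g$ for this product on morphisms. Let $\psi_0,\psi_1,\psi_2$ denote $\psi$ acting on $T$ through its left action and its two right actions. The axioms, numbered as in [MR], say the following.

**(O1)–(O3).** The map $a=\widehat\alpha:X(YZ)\to(XY)Z$ satisfies the pentagon identity and has inverse $\widehat{\bar\alpha}$.

**(O4), (O5).** The rightward and leftward composites of the chain
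$$(R_Y^\dagger X)Z\rightleftarrows(R_Y^\dagger X)(L_YL_Y^\dagger Z)\rightleftarrows(R_YR_Y^\dagger X)(L_Y^\dagger Z)\rightleftarrows X(L_Y^\dagger Z)\tag{4}$$
are mutually inverse. The middle arrows are $a^{\pm1}$. The outer arrows are units and counits of $t$-dualities.

**(O6), (O7).** The same holds, with $F=L_X$, for the chain
$$(F^\dagger Y)Z\rightleftarrows F^\dagger F\big((F^\dagger Y)Z\big)\rightleftarrows F^\dagger\big((FF^\dagger Y)Z\big)\rightleftarrows F^\dagger(YZ).\tag{5}$$

**(O8).** For $\{i,j,k\}=\{0,1,2\}$, a $T$-loop carrying $\psi_j^2\psi_k^2$, attached to an $A$-line through the $i$-th action, equals $\phi^{-1}\psi^2$.

*Comparison with the pictures in* [MR]. In the pentagon for $a$, the factors $\psi^2$ that can be moved to the target agree on both sides. Cancelling them leaves the single insertion drawn in (O1).

Each of the three pairs in (O2)–(O7) is drawn in the form $\bar f\psi_{\rm in}^2f=\psi_{\rm in}^{-2}$, $f\psi_{\rm in}^2\bar f=\psi_{\rm in}^{-2}$. This says that $\widehat f$ and $\widehat{\bar f}$ are inverse. For the first pair $f=\alpha$. For the other two, up to isotopy, $f$ is respectively
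$$(1\otimes\widetilde{\rm ev}\otimes1)(\alpha\otimes1\otimes1)(1\otimes c_{T,T^*}^{-1}\otimes1)(1\otimes1\otimes{\rm coev}):T\otimes T^*\to T\otimes T^*,$$
$$(1\otimes1\otimes\widetilde{\rm ev})(1\otimes\alpha\otimes1)(\widetilde{\rm coev}\otimes1\otimes1):T\otimes T^*\to T^*\otimes T,$$
and $\bar f$ is the reflected diagram with $\bar\alpha$.

These are the composites (4) and (5) at $X=Y=Z=A$, formed with $\alpha,\bar\alpha$ and the ordinary dualities. Passing to $a^{\pm1}$ and $t$-dualities inserts three factors. The $\psi^2$ from the middle arrow cancels the $\psi^{-2}$ from the counit, and the $\psi^2$ from the unit turns $f$ into $\widehat f$.

The case $X=Y=Z=A$ implies the general one. Indeed, the composites are natural in $X,Y,Z$, so it suffices to treat free modules $A\otimes U$. The additional $U$-strands meet no coupon. Pulling them aside changes the two composites by mutually inverse framed braids.

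Finally, (O8) gives $\operatorname{tr}(\psi_0^2\psi_2^2\otimes_11_X)=\phi^{-1}d_X=\operatorname{tr}(\psi_0^2\psi_1^2\otimes_21_X)$. Applying (1) to $\psi_0^2$ on $T\otimes_1X$ and on $T\otimes_2X$ yields
$$\sum_yd_y\,d_{Xy}=\lambda\,d_X=\sum_yd_y\,d_{yX},\qquad\lambda:=\phi^{-1}\operatorname{Dim}\mathcal C\ne0.\tag{6}$$

### 2.4 The category $\mathcal C_{\mathbb A}$

An object is an $A$-$A$-bimodule $M$ with bimodule maps $\tau_i:M\otimes_AT\rightleftarrows T\otimes_iM:\bar\tau_i$ for $i=1,2$, called crossings. Put $F=M\otimes_A-$ and $\sigma_i=\widehat{\tau_i}$, so that
$$\sigma_1:F(XY)\to(FX)Y,\qquad\sigma_2:F(XY)\to X(FY).$$
With the same bookkeeping of $\psi$ as above, the axioms say the following.

- **(T1)–(T3).** For each of the three factors of $XYZ$, the two ways of moving $F$ onto that factor, one for each bracketing, agree via $a$.
- **(T4), (T5).** Each $\sigma_i$ is invertible, with inverse $\widehat{\bar\tau_i}$.
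- **(T6), (T7).** The composites (5), with $\sigma_1^{\pm1}$ in the middle, are mutually inverse. The same holds for the analogous chain with $\sigma_2^{\pm1}$.

Morphisms are bimodule maps commuting with the $\sigma_i$.

By the calculus of mates [Ke], the composites (5) are mutually inverse exactly when the $t$-duality of $F$ *lifts*. This means that $F^\dagger$ carries an invertible $\sigma_1$ compatible with all four units and counits. That $\sigma_1$ is then the leftward composite, and it inherits (T1). The same applies to $\sigma_2$.

In [MR], the tensor product is $M\otimes_AN$ with crossings $\tau_i^M\circ\psi_0\psi_i\circ\tau_i^N$. The unit is $A$ with crossings $(\psi_0\psi_i)^{-1}$. The dual is $M^*$, with mates as crossings and with the ordinary duality maps multiplied by $\psi_{\rm in}\psi^{-1}$. For $G=N\otimes_A-$, we use throughout the identifications
$$\psi_{\rm in}:M\otimes_AN\otimes_A-\;\to\;FG,\qquad\psi^{-1}:A\otimes_A-\;\to\;\operatorname{Id}.$$
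They turn these three structures into composition of functors, the identity functor, and the $t$-dualities. The datum is *simple* if the unit has endomorphism algebra $\Bbbk$.

For the braiding, put
$$\Sigma_{F,G}=\Big[FG(XY)\xrightarrow{\sigma_1^G}F((GX)Y)\xrightarrow{\sigma_2^F}(GX)(FY)\xrightarrow{(\sigma_1^G)^{-1}}G(X(FY))\xrightarrow{(\sigma_2^F)^{-1}}GF(XY)\Big].$$
The braiding of [MR] is $\phi$ times the partial trace over $T$ of the bimodule map $\psi_0^{-2}\psi_1^2\psi_2^2\,\Sigma_{F,G}$.

We do not assume that these formulas define a braided pivotal category. That is part of Proposition 2.

## 3. The product has a unit and duals

In a pivotal category, write $\operatorname{ptr}^l$ and $\operatorname{ptr}^r$ for the left and right partial traces, and put $\dim^r(X)=\operatorname{ptr}^r(1_X)\in\operatorname{End}(\mathbf 1)$. A nondegenerate cyclic trace $t$ is *spherical* if $t(\operatorname{ptr}^lf)=t(f)=t(\operatorname{ptr}^rf)$ for every endomorphism $f$ of a product of two objects. In that case $d_{X^*}=d_X$.

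**Proposition 1.** *With the product $XY$ and associator $a$, the category $\mathcal M$ is a pivotal multifusion category, and $X\mapsto L_X$ sends its dualities to $t$-dualities. The trace $t$ is spherical, and $\sum_yd_y\dim^r(y)=\lambda\,1_{\mathbf 1}$.*

*Proof.* Let $\mathcal D$ be the category of endofunctors of $\mathcal M$ equipped with an invertible $\sigma_1$ satisfying (T1). No $\mathcal C$-linearity is imposed. It is monoidal under composition, with unit $\operatorname{Id}$. By the pentagon, $X\mapsto(L_X,a)$ is a functor $L:\mathcal M\to\mathcal D$ with associative isomorphisms $L_XL_Y\cong L_{XY}$, which we suppress. We show that $L$ is an equivalence.

*Step 1: partial traces.* By (O6) and (O7), the $t$-duality of $L_Y$ lifts to $\mathcal D$. So (4), read as a function of $Z$, is a chain of morphisms in $\mathcal D$. By (O4) and (O5), it defines an isomorphism
$$\beta_X:L_{R_Y^\dagger X}\to L_XL_Y^\dagger$$
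in $\mathcal D$, natural in $X$, whose inverse is the leftward composite. Consider the units and counits
$$X\xrightarrow{\eta_X}R_Y^\dagger(XY)\xrightarrow{\varepsilon_X}X,\qquad\operatorname{Id}\xrightarrow{\rm coev}L_YL_Y^\dagger\xrightarrow{\rm ev}\operatorname{Id}.$$
The zigzag identities for $R_Y$ give
$$\beta_{XY}\circ L(\eta_X)=L_X\,{\rm coev},\qquad L(\varepsilon_X)\circ\beta_{XY}^{-1}=L_X\,{\rm ev}.$$
For $f:XY\to X'Y$, naturality of $\beta$ therefore gives
$$L(\operatorname{ptr}_{R_Y}f)=(L_{X'}{\rm ev})\circ\big(L(f)L_Y^\dagger\big)\circ(L_X{\rm coev})=\operatorname{ptr}^r\big(L(f)\big).\tag{7}$$

*Step 2: loops.* The endomorphism $\sum_yd_y\operatorname{ptr}_{R_y}(1_{Xy})$ is natural in $X$. On a simple $x$ it is a scalar with $t$-trace $\lambda d_x$, by (3) and (6). So it equals $\lambda1_X$.

Put $\Lambda=\sum_yd_y\dim^r(L_y)\in\operatorname{End}_{\mathcal D}(\operatorname{Id})$. By (7), $1_x*\Lambda_z=\lambda1_{xz}$ for all $x,z$. Each $\Lambda_z$ is a scalar, and the second equality in (6) shows that $xz\neq0$ for some $x$. Hence $\Lambda=\lambda$.

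*Step 3: $L$ is fully faithful.* For $\theta:L_X\to L_{X'}$ in $\mathcal D$ put
$$P(\theta)=\lambda^{-1}\sum_yd_y\operatorname{ptr}_{R_y}(\theta_y):X\to X'.$$
Step 2 gives $P(L(f))=f$. That $\theta$ is a morphism in $\mathcal D$ means $L(\theta_Y)=\theta L_Y$. So (7) gives $L(P(\theta))=\lambda^{-1}\theta\Lambda=\theta$.

*Step 4: $L$ is essentially surjective.* Since $\Lambda$ is invertible, $\operatorname{Id}$ is a retract in $\mathcal D$ of
$$\bigoplus_yL_yL_y^\dagger\cong L\Big(\bigoplus_yR_y^\dagger y\Big).$$
By Step 3 the corresponding idempotent comes from $\mathcal M$, where it splits. Thus $\operatorname{Id}\cong L_{\mathbf 1}$ for some object $\mathbf 1$. Every $F\in\mathcal D$ then satisfies $F\cong FL_{\mathbf 1}\cong L_{F\mathbf 1}$, the last isomorphism being $\sigma_1$.

So $\mathcal M\simeq\mathcal D$ is monoidal. Every object of $\mathcal D$ is isomorphic to some $L_X$, so all $t$-dualities lift, and $\mathcal D$ inherits the pivotal structure of $\operatorname{End}(\mathcal M)$.

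For this structure, the left partial trace over $X$ is $\operatorname{ptr}_{L_X}$ by definition. The right partial trace over $Y$ is $\operatorname{ptr}_{R_Y}$ by (7). Both preserve $t$, by (3). The last claim is $\Lambda=\lambda$. ∎

## 4. $\mathcal C_{\mathbb A}$ is a centraliser

Let $\mathcal Z$ be the category of endofunctors of $\mathcal M$ equipped with invertible $\sigma_1,\sigma_2$ satisfying (T1)–(T3), again without $\mathcal C$-linearity. These are the $\mathcal M$-bimodule endofunctors of $\mathcal M$.

Since $\mathcal M$ has a unit, $\mathcal Z$ is monoidally equivalent to its Drinfeld centre (cf. [EGNO, Prop. 7.13.8]). An object $V$ with half-braiding $\gamma_X:VX\to XV$ corresponds to $L_V$, with $\sigma_1=a$ and $\sigma_2=\gamma_X*1_Y$. The inverse equivalence is evaluation at $\mathbf 1$.

The centre of a pivotal category is pivotal with the same dualities, and it is braided by $b_{V,W}=\gamma_W$ [TV, Ch. 5]. By Proposition 1, all $t$-dualities therefore lift to $\mathcal Z$. So **(T6) and (T7) hold automatically**. Also, $(1_W*\gamma_X^{-1})\gamma_{WX}=\gamma_W*1_X$ shows that
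$$\Sigma_{F,G}=(b_{F,G})_{XY}.\tag{8}$$

For $U\in\mathcal C$, equip $K_U=-\otimes U$ with $\sigma_1$ induced by $c_{Y,U}$ and with $\sigma_2$ the identity. These maps are the $\mathcal C$-linear structures of the product in its two variables. Conditions (T1)–(T3) hold because $a$ is $\mathcal C$-linear in its three variables, so $K_U\in\mathcal Z$.

We have $K_UK_{U'}=K_{U'\otimes U}$, and (8) gives $b_{K_U,K_{U'}}=1\otimes c_{U,U'}^{-1}$. The dualities of $U$ induce the $t$-duality of $K_U$, since they satisfy (3). Hence
$$K:\overline{\mathcal C}\to\mathcal Z$$
is a braided pivotal functor, where $\overline{\mathcal C}$ is $\mathcal C$ with reversed product and inverse braiding.

Say that $F$ *centralises* $G$ if $b_{G,F}b_{F,G}=1$. Let $\mathcal B\subset\mathcal Z$ be the full subcategory of objects centralising every $K_U$. It contains the unit and is closed under sums, summands, products and duals.

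**Proposition 2.** *The functor $M\mapsto(M\otimes_A-,\sigma_1,\sigma_2)$ is an equivalence $\mathcal C_{\mathbb A}\simeq\mathcal B$. It identifies the product, duals and braiding of §2.4 with those of $\mathcal Z$.*

*Proof.* By Eilenberg–Watts, an object of $\mathcal C_{\mathbb A}$ is an object $F\in\mathcal Z$ with a $\mathcal C$-linear structure for which each $\sigma_i$ is $\mathcal C$-linear in each variable $j$. Such a structure is a family of isomorphisms $s_U:FK_U\to K_UF$, natural and multiplicative in $U$. Written out, the four conditions are as follows.

- For $(i,j)=(2,1)$: $(s_U)_{XY}=\Sigma_{F,K_U}$.
- For $(i,j)=(1,2)$: $(s_U)_{XY}^{-1}=\Sigma_{K_U,F}$.
- For $i=j$: $s_U$ commutes with $\sigma_i$.

By (8) with $Y=\mathbf 1$, the first two say that $s_U=b_{F,K_U}=b_{K_U,F}^{-1}$. Thus $F\in\mathcal B$, and $s$ is unique.

Conversely, for $F\in\mathcal B$ this formula defines a natural, multiplicative family of isomorphisms in $\mathcal Z$, so all the conditions hold. Every morphism of $\mathcal B$ is $\mathcal C$-linear by naturality of $b$. This proves the equivalence.

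Products and duals agree by §2.4. By (8), $\Sigma_{F,G}$ is the bimodule map $b_{F,G}\otimes_A1_T$. The braiding of §2.4 is therefore $b_{F,G}$ multiplied by $\phi$ times a $T$-loop carrying $\psi_0^{-2}\psi_1^2\psi_2^2$. This factor is $1$ by (O8). ∎

## 5. Modularity

From now on $T$ and $\alpha$ play no role. In each category we write the product of objects by juxtaposition and the product of morphisms by $\otimes$.

### 5.1 The handle slide

**Lemma 3.** *Let $\mathcal S$ be a pivotal multifusion category with a spherical trace $t$, and put $d_x=t(1_x)$ for its simple objects $x$. Let $\mathcal S\to\mathcal E$ be a pivotal functor, omitted from the notation. Let $V,W\in\mathcal E$ have half-braidings $\gamma_X:VX\to XV$ and $\gamma'_X:WX\to XW$ for $X\in\mathcal S$. For any $f:V\to W$ put*
$$\xi_X=(\gamma'_X)^{-1}(1_X\otimes f)\gamma_X,\qquad E(f)=\sum_xd_x\operatorname{ptr}^r_x(\xi_x).$$
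*Then $E(f):V\to W$ commutes with the half-braidings.*

*Proof.* Half-braidings are multiplicative, so
$$(\gamma'_Y)^{-1}(1_Y\otimes E(f))\gamma_Y=\sum_xd_x\operatorname{ptr}^r_x(\xi_{Yx}).$$
For simple $x,z$ choose $t$-dual bases $g:Yx\to z$ and $\bar g:z\to Yx$. Bending the $x$- and $z$-legs gives bases $g':z^*Y\to x^*$ and $\bar g':x^*\to z^*Y$. They are again dual because $t$ is spherical. Hence
$$\sum_{z,g}d_z\,\bar gg=1_{Yx},\qquad\sum_{x,g}d_x\,\bar g'g'=1_{z^*Y}.$$
Using these identities and the naturality of $\xi$, we get
$$\begin{aligned}\sum_xd_x\operatorname{ptr}^r_x(\xi_{Yx})&=\sum_{x,z,g}d_xd_z\operatorname{ptr}^r_x\big((1_W\otimes\bar g)\,\xi_z\,(1_V\otimes g)\big)\\&=\sum_{x,z,g}d_xd_z\,(1_W\otimes\widetilde{\rm ev}_z\otimes1_Y)(\xi_z\otimes\bar g'g')(1_V\otimes{\rm coev}_z\otimes1_Y)\\&=E(f)\otimes1_Y.\qquad\blacksquare\end{aligned}$$

**Corollary 4.** *Let $G:\mathcal S\to\mathcal E$ be a braided pivotal functor between braided spherical fusion categories. Define a natural endomorphism of $V\in\mathcal E$ by*
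$$\Omega^G_V=\sum_{s\text{ simple}}\dim(s)\operatorname{ptr}^r_{Gs}(b_{Gs,V}b_{V,Gs}).$$
*For simple $V$, it equals $\operatorname{Dim}\mathcal S$ if $V$ centralises every $Gs$, and $0$ otherwise.*

*Proof.* The first case is clear. In general $\Omega^G_V=E(1_V)$ for $\gamma=b_{V,G-}$ and $\gamma'=b_{G-,V}^{-1}$. If this scalar is nonzero, Lemma 3 gives $\gamma=\gamma'$. ∎

### 5.2 The centre

Assume now that $\mathbb A$ is simple. By Proposition 2, $\operatorname{End}_{\mathcal Z}(\mathbf 1)=\Bbbk$. Call an object *transparent* if it centralises all objects.

**Proposition 5.** *We have $\operatorname{tr}\psi^4\neq0$. The category $\mathcal Z$ is spherical fusion of dimension $D^2$, where*
$$D=\frac{\operatorname{Dim}\mathcal C}{\phi^2\operatorname{tr}\psi^4}.$$
*Its only transparent simple object is $\mathbf 1$.*

*Proof.* View objects of $\mathcal Z$ as pairs $(V,\gamma)$, and use Lemma 3 with $\mathcal S=\mathcal E=\mathcal M$. The operator $E$ commutes with composition by morphisms of $\mathcal Z$, and $E(1_V)=\lambda1_V$ by Proposition 1.

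*(a) Semisimplicity.* The category $\mathcal Z$ is abelian, with kernels and cokernels computed in $\mathcal M$. A monomorphism in $\mathcal Z$ has a retraction $r$ in $\mathcal M$. Then $\lambda^{-1}E(r)$ is a retraction in $\mathcal Z$.

*(b) The constant $D$.* Decompose $\mathbf 1=\bigoplus_ie_i$ into simple objects of $\mathcal M$, with projectors $p_i$. Put
$$w_i=d_{e_i}\ne0,\qquad w=\sum_iw_i,\qquad\mathcal M_{ij}=e_i\mathcal Me_j,\qquad D_{ij}=\sum_{x\in\mathcal M_{ij}}d_x^2.$$
Since $t$ is spherical, the right and left dimensions of $x\in\mathcal M_{ij}$ are $(d_x/w_i)p_i$ and $(d_x/w_j)p_j$. Hence
$$E(p_j)=\sum_i(D_{ij}/w_i)\,p_i.$$
This lies in $\operatorname{End}_{\mathcal Z}(\mathbf 1)=\Bbbk$, so $D_{ij}/w_i$ does not depend on $i$. Duality gives $D_{ij}=D_{ji}$. Thus $D_{ij}=Dw_iw_j$ for a single constant $D$, and
$$\lambda=\sum_jE(p_j)=Dw.$$
In particular $D\ne0$ and $w\ne0$. By (2),
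$$\operatorname{Dim}\mathcal C\cdot\operatorname{tr}\psi^4=\sum_{i,j}D_{ij}=Dw^2=\lambda^2/D.$$
So $\operatorname{tr}\psi^4\neq0$, and $D$ has the stated value.

*(c) Sphericality.* The left and right traces of an endomorphism $f$ in $\mathcal Z$ are scalars. Applying $t$ shows that both equal $t(f)/w$. In particular $\dim V=d_V/w$.

*(d) Finiteness and dimension.* Put $I(X)=\bigoplus_yyXy^*$. Maps $I(X)\to W$ in $\mathcal M$ correspond to natural families $g_Y:YX\to WY$. Let $\iota_Y:YX\to I(X)Y$ be the universal family. For simple $y$, it is the coevaluation into the summand $yXy^*y$.

The rule
$$(\rho_Z\otimes1_Y)(1_Z\otimes\iota_Y)=\iota_{ZY}$$
defines a natural, multiplicative, unital family $\rho_Z:Z\,I(X)\to I(X)Z$. By rigidity it is invertible, so $\rho^{-1}$ is a half-braiding on $I(X)$.

The map $I(X)\to(V,\gamma)$ given by a family $g$ lies in $\mathcal Z$ if and only if $g_{ZY}=(\gamma_Z^{-1}\otimes1)(1\otimes g_Y)$. Equivalently, $g_Y=\gamma_Y^{-1}(1_Y\otimes g_{\mathbf 1})$. Hence
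$$\mathcal Z(I(X),V)\cong\mathcal M(X,V).$$
So every simple $V\in\mathcal Z$ is a summand of some $I(x)$, and $\mathcal Z$ is fusion.

The multiplicity of $V$ in $I(x)$ equals that of $x$ in $V$. For $y\in\mathcal M_{ij}$, the object $yxy^*$ is zero unless $x\in\mathcal M_{jj}$. In that case, taking both partial traces gives $d_{yxy^*}=d_xd_y^2/w_j^2$. Therefore
$$w^2\operatorname{Dim}\mathcal Z=\sum_Vd_V^2=\sum_xd_x\,d_{I(x)}=\sum_{i,j}\frac{D_{jj}D_{ij}}{w_j^2}=D^2w^2.$$

*(e) Transparent objects.* Let $(V,\gamma)$ be simple and transparent. Then $\gamma_{I(X)}=\rho_V$. Precomposing with $1_V\otimes\iota_{\mathbf 1}$ gives
$$(\iota_{\mathbf 1}\otimes1_V)\,\gamma_X=\iota_V:VX\to I(X)V.\tag{9}$$

Take $X=\mathbf 1$. The left side lands in the summands indexed by the $e_i$. On a simple summand $y$ of $V$ in $\mathcal M$, the right side is nonzero and lands in the summand indexed by $y$. So $y$ is some $e_i$, and there is a nonzero $f:\mathbf 1\to V$ in $\mathcal M$ with $f=fp_i$.

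Now take $X=x\in\mathcal M_{ii}$. Then $\iota_{\mathbf 1}:x\to I(x)$ is a split monomorphism. Naturality gives $\iota_V(f\otimes1_x)=(\iota_{\mathbf 1}\otimes1_V)(1_x\otimes f)$. So (9) implies
$$\gamma_x(f\otimes1_x)=1_x\otimes f.$$
Only these $x$ contribute to $E(f)p_i$, whence $E(f)p_i=(D_{ii}/w_i)f\neq0$. Thus $E(f):\mathbf 1\to V$ is a nonzero morphism in $\mathcal Z$, and $V\cong\mathbf 1$. ∎

### 5.3 Proof of the Theorem

Suppose a braided spherical fusion category satisfies, for some $\kappa\ne0$,
$$\sum_V\dim(V)\,S(V,W)=\kappa\,\delta_{W,\mathbf 1}\qquad\text{for all simple }W,\tag{10}$$
where $V$ runs over simple objects. Taking $W=\mathbf 1$ shows that $\kappa$ is its dimension. For simple $V$ we have $S(V,X)S(V,Y)=\dim(V)S(V,XY)$, because a loop around $V$ acts as a scalar. Hence
$$\sum_VS(V,X)S(V,Y)=\kappa\dim_\Bbbk\operatorname{Hom}(\mathbf 1,XY).\tag{11}$$
So $S^2$ is $\kappa$ times a permutation matrix, and the category is modular.

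By Proposition 5 and Corollary 4 for the identity functor, $\mathcal Z$ satisfies (10) and (11) with $\kappa=D^2$. Its subcategory $\mathcal B\simeq\mathcal C_{\mathbb A}$ is a braided spherical fusion category. It remains to prove (10) for $\mathcal B$.

Let $W\in\mathcal B$ be simple. Corollary 4 for $K$, followed by (11) for $\mathcal Z$, gives
$$\begin{aligned}\operatorname{Dim}\mathcal C\sum_{V\in\mathcal B}\dim(V)S(V,W)&=\sum_{V\in\mathcal Z}\sum_u\dim(u)\,S(V,K_u)S(V,W)\\&=D^2\sum_u\dim(u)\dim_\Bbbk\mathcal Z(W^*,K_u).\end{aligned}$$

A simple $u\ne\mathbf 1$ is not transparent in $\mathcal C$, since otherwise its row of the $S$-matrix would be proportional to that of $\mathbf 1$. The same then holds in $\overline{\mathcal C}$, so $\Omega^K_{K_u}=K(\Omega^{\rm Id}_u)=0$ by Corollary 4. But $\Omega^K_{W^*}=\operatorname{Dim}\mathcal C\ne0$. By naturality of $\Omega^K$, we get $\mathcal Z(W^*,K_u)=0$.

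Only $u=\mathbf 1$ contributes, and the right side equals $D^2\delta_{W,\mathbf 1}$. Thus $\mathcal B$ satisfies (10) with $\kappa=D^2/\operatorname{Dim}\mathcal C$. Therefore $\mathcal C_{\mathbb A}$ is modular, and
$$\operatorname{Dim}\mathcal C_{\mathbb A}=\frac{D^2}{\operatorname{Dim}\mathcal C}=\frac{\operatorname{Dim}\mathcal C}{\phi^4\,(\operatorname{tr}\psi^4)^2}.\qquad\blacksquare$$
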